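\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathrm U}
\newcommand{\OSp}{\mathrm{OSp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Fundamental theorems for the polar Brauer category]{Fundamental theorems for the polar Brauer category and finite dimensional orthosymplectic modules}
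\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang attach to each $\mathfrak{osp}(m|2n)$-module $M$ a functor from the polar Brauer category to the category of modules $M\otimes V^{\otimes r}$, and prove that it is full in some special cases. For all $m$ and $n$, we determine the finite dimensional supergroup modules $M$ for which this functor is full. Simplicity of $M$ is necessary but not sufficient, and the remaining conditions are read off from the cup diagram of $M$. We also give generators of the kernel for every finite dimensional simple $M$. Both results come from a classification of the functors which polar diagrams cut out of $-\otimes V^{\otimes r}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brauer \cite{Br} showed that diagrams account for all homomorphisms between tensor powers of the natural module of an orthogonal or symplectic group. The same holds for the supergroup $G=\OSp(m|2n)$ and its natural module $V=\C^{m|2n}$. The functor from the Brauer category with parameter $\delta=m-2n$ to $G$-modules is full \cite{LZ17}, and its kernel is known \cite{LZ21,Co}.

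In \cite{LZ}, Lehrer and Zhang introduced the polar Brauer category $\AB(\delta)$. For each module $M$ over $\fg=\mathfrak{osp}(m|2n)$ they constructed a functor $\CF_M$ on it, with $\CF_M(r)=M\ot V^{\ot r}$. When $\fg=\mathfrak{sp}_2$ and $M$ is a projective Verma module, they proved that $\CF_M$ is full and found its kernel. Our aim is to settle both questions for finite dimensional modules, in every rank and every degree of atypicality.

\subsection{Fullness}
The even subgroup of $G$ is $\mathrm O_m\times\mathrm{Sp}_{2n}$. Let $H$ be $G$ or its identity component $G^\circ$. All $H$-modules are finite dimensional and algebraic, with parity given by the action of $-1\in\mathrm{Sp}_{2n}$. For an $H$-module $M$, let $\CT^H_M(V)$ be the full subcategory of $H$-modules with objects $M\ot V^{\ot r}$. For $H=G^\circ$ this is the category $\CT_M(V)$ of \cite{LZ}.

The simple $G$-modules $L(d)$ are labelled by diagrams $d$ of cups and rays, some of them marked, whose end points form a set of ``free'' vertices on a half line (see \S\ref{ss:cups}). The number of cups is the degree of atypicality. Call $d$ \emph{separated} if no unmarked cup begins at the free vertex immediately following the right end of another cup.

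\begin{theorem}\label{thm:full}
Let $M\ne0$ be an $H$-module. The functor $\CF_M:\AB(\delta)\to\CT^H_M(V)$ is full if and only if the following conditions hold.
\begin{enumerate}
\item $M$ is simple over $\fg$, and if $H\neq G$ it does not extend to $G$.
\item The diagram $d$ defined by $\mathrm{Ind}_H^GM\cong L(d)$ is separated.
\item If the vertex $0$ is an end of a cup of $d$, then $d$ has exactly $m/2$ cups and all its other cups are marked.
\end{enumerate}
\end{theorem}

Condition (3) is vacuous for odd $m$, since $0$ is then not a vertex.

\subsection{The kernel}
Let $J_r\subset\End_{\AB(\delta)}(r)$ be the subalgebra generated by the central elements $Z_\ell$, the Jucys--Murphy elements $y_1,\dots,y_r$ and, only when $m$ is even and positive, the contractions $e_1,\dots,e_{r-1}$.

\begin{theorem}\label{thm:kernel}
For every simple $H$-module $M$, the kernel of $\CF_M$ is generated as a $2$-ideal by its intersections with the algebras $J_r$. Hence, under the conditions of Theorem \ref{thm:full}, the quotient of $\AB(\delta)$ by these relations is isomorphic to $\CT^H_M(V)$.
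\end{theorem}

Thus when $m$ is odd or zero, every relation follows from the values of the $Z_\ell$ and the characteristic identities in several variables, that is, the polynomial identities of the commuting operators $y_j$ on $M\ot V^{\ot r}$. For even $m$ the $e_j$ cannot be omitted in general (\S\ref{ss:examples}). Theorem \ref{thm:hom} also determines the image of $\CF_M$ when $M$ is simple and $\CF_M$ is not full.

\subsection{Related work}
Schur--Weyl dualities for certain parabolic Verma modules of orthogonal and symplectic Lie algebras are proved in \cite{ES2,RS}. For finite dimensional modules of Lie algebras and their quantum groups, where everything is semisimple, surjectivity results of this kind go back at least to \cite{OR}. Conditions (2) and (3) concern atypical modules and have no counterpart there. The sequel \cite{LZ24} to \cite{LZ} identifies $\AB(\delta)$ with the affine Brauer category of \cite{RS}.

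We rely on the action of translation functors on projective modules, found by Gruson and Serganova \cite{GS1,GS2}, Ehrig and Stroppel \cite{ES1}, and Heidersdorf, Nehme and Stroppel \cite{HNS}. What has to be decided here is which homomorphisms and decompositions are induced by polar diagrams. Our classification, Theorem \ref{thm:class}, is modelled on that of projective functors by Bernstein and Gelfand \cite{BG}. The idea of testing surjectivity by comparing the translates of a simple module comes from work on Kostant's problem \cite{KMM}. Separatedness is an analogue of the condition found by Mackaay, Mazorchuk and Miemietz \cite{MMM} for fully commutative permutations.

\section{The polar Brauer category and cup diagrams}

\subsection{The category $\AB(\delta)$}
Write $\AB=\AB(\delta)$ and retain the notation $s_j,e_j,\Theta_j,Z_\ell$ of \cite{LZ}. Put $y_j=\Theta_j+\frac{\delta-1}2$. These elements commute, and by \cite[\S3.2]{LZ}
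\begin{equation}\label{eq:rel}
\begin{gathered}
y_js_j-s_jy_{j+1}=s_jy_j-y_{j+1}s_j=e_j-1,\\
e_j(y_j+y_{j+1})=(y_j+y_{j+1})e_j=0.
\end{gathered}
\end{equation}
The identification with the category of \cite{RS} makes $\AB$ monoidal, with $y_j=I_{j-1}\ot y_1\ot I_{r-j}$. It acts on $\fg$-modules on the right, that is,
\[
\CF_M(I_r\ot D)=\CF_{M\ot V^{\ot r}}(D).
\]
A $2$-ideal is an ideal closed under tensoring on the right.

By the basis theorem of \cite{RS}, $\End_\AB(r)$ is spanned by products $fBf'$, where $B$ is a Brauer diagram and $f,f'$ are polynomials in the $y_j$ and $Z_\ell$. In particular $\End_\AB(0)$ is generated by the $Z_\ell$, and $\End_\AB(1)$ by the $Z_\ell$ and $y_1$. It follows that $J_r\ot J_s\subset J_{r+s}$. Also $\Hom_\AB(r,s)=0$ if $r+s$ is odd.

For a simple $G$-module $L$, take the quotient of $\AB$ by the $2$-ideal generated by all $J_r\cap\ker\CF_L$. Let $\CC_L$ be its additive Karoubi envelope, and let $O_L\in\CC_L$ be the image of the object $0$. This is a right module category over $\AB$ with finite dimensional morphism spaces.

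\subsection{Cup diagrams}\label{ss:cups}
The \emph{vertices} are the non-negative elements of $\Z+\frac m2$. A \emph{core of level} $k\ge0$ is a function $\chi$ on the vertices which takes the value $1$ exactly $\lfloor m/2\rfloor-k$ times, takes the value $-1$ exactly $n-k$ times, and vanishes elsewhere. We require $\chi(0)\ne-1$ if $0$ is a vertex. A vertex is \emph{free} if $\chi$ vanishes there. The core is \emph{special} if $0$ is a free vertex, and \emph{ordinary} otherwise.

A \emph{cup diagram} on $\chi$ is a system of non-crossing arcs whose end points are the free vertices. Finitely many arcs are cups, with two ends, and the others are rays. An arc may be \emph{marked}, provided that it is neither inside a cup nor to the right of a ray. The \emph{first arc} is the one at the least free vertex, and $\tau d$ denotes $d$ with the marking of its first arc reversed. On a special core we identify $d$ with $\tau d$. A \emph{label} is a cup diagram whose number of cups equals the level of its core.

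Let $\CR$ be the category of $G$-modules. Let $\theta_iX$ be the generalised $i$-eigenspace of $y_1$ on $X\ot V$. On this summand the Casimir eigenvalue has increased by $2i$. Cups and caps of $\AB$ make $\theta_i$ biadjoint to $\theta_{-i}$. We use the following known description.

\begin{theorem}[\cite{GS1,GS2,ES1,HNS}]\label{thm:rule}
\leavevmode
\begin{enumerate}
\item The decomposition of $\CR$ by generalised eigenvalues of the $Z_\ell$ is $\CR=\bigoplus_\chi\CR_\chi$, indexed by the cores. The simple modules $L(d)$ of $\CR_\chi$, and their projective covers $P(d)$, are indexed by the labels on $\chi$.
\item $L(d)$ is simple over $\fg$ unless $m>0$ and $0$ is on a ray of $d$. In that case it is a sum $L^+\oplus L^-$ of non-isomorphic simple $\fg$-modules interchanged by $G$.
\item $\theta_i=0$ unless $i\in\Z+\frac{m-1}2$. For odd $m$, $\theta_0P(d)$ is $P(\tau d)$ if $\frac12$ is free, and zero otherwise.
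\item Let $i\ne0$. Obtain $\chi'$ from $\chi$ by subtracting $1$ at $x=|i-\frac12|$ and adding $1$ at $x'=|i+\frac12|$. If $\chi'$ is not a core, then $\theta_i\CR_\chi=0$. Otherwise $\theta_i\CR_\chi\subset\CR_{\chi'}$, and $\theta_iP(d)$ is found as follows.
\begin{itemize}
\item \emph{Slide.} If just one of $x,x'$ is free, move the end of its arc to the other.
\item \emph{Cup.} If neither is free, join them by a new unmarked cup.
\item \emph{Cap.} If both are free, connect the arcs ending there, counting marks modulo $2$. An unmarked circle is deleted and gives multiplicity $2$. A marked circle, or the joining of two rays, gives zero.
\end{itemize}
If $\chi$ is special and $\chi'$ is ordinary, take the direct sum over the two representatives $d,\tau d$.
\end{enumerate}
\end{theorem}

For a composite $\theta$ of such functors, with adjoint $\theta^*$, we have
\begin{equation}\label{eq:mult}
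[\theta L(d):L(d')]=\text{multiplicity of $P(d)$ in $\theta^*P(d')$}.
\end{equation}
Parts (3) and (4) are stated in this adjoint form in the first two theorems of the introduction of \cite{HNS}. There the non-free vertices carry $\circ$ or $\times$, a free vertex $0$ carries $\diamond$, and marked arcs are called dotted.

\begin{remark}
We shall not need highest weights, but recall the dictionary \cite{GS1,ES1}. Write $\lambda+\rho=\sum a_i\varepsilon_i+\sum b_j\delta_j$ for the Borel subalgebra of \cite{GS1}. Then $\chi(x)=\#\{i:|a_i|=x\}-\#\{j:b_j=x\}$. The vertices $x\ge1$ which occur in both lists are left ends of unmarked cups. The remaining cups come from coincidences at $0$ or $\frac12$, and all except possibly the first are marked.
\end{remark}

\section{Diagram functors}

\subsection{Definitions}
Let $\CM=\CR\oplus\bigoplus_L\CC_L$. For Theorem \ref{thm:full} alone one may take $\CM=\CR$. For a \emph{word} $w=(i_1,\dots,i_r)$ in \emph{letters} $i_j$, put $\theta_w=\theta_{i_r}\cdots\theta_{i_1}$. On any one object, the projection onto $\theta_w$ is a polynomial in the $y_j$. Let $\CM_\chi$ be generated, under direct sums and summands, by $\CR_\chi$ and the objects $\theta_wO_L$ with $\theta_wL\in\CR_\chi$.

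Fix $N\ge m+n+3$ and call $[0,N]$ the \emph{window}. From now on cores vanish outside the window, and letters satisfy $|i|+\frac12\le N$.

A natural transformation between functors $\theta_w,\theta_{w'}:\CM_\chi\to\CM_{\chi'}$ is \emph{diagrammatic} if its value at each object is induced by a morphism of $\AB$. That morphism may depend on the object, but one morphism serves for any finite set of objects. A \emph{diagram functor} $\chi\to\chi'$ is the image of a diagrammatic idempotent on a finite direct sum of such $\theta_w$.

\emph{All transformations, isomorphisms and decompositions of diagram functors are understood to be diagrammatic.} Diagram functors are closed under composition, and each has a biadjoint $\theta^*$. They also act on $\fg$-summands of $G$-modules. Write $\theta\preceq\theta'$ if $\theta$ is a summand of a direct sum of copies of $\theta'$. The triangle identity and naturality of the unit give
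\begin{equation}\label{eq:tri}
\theta\preceq\alpha\beta^*\ \Longrightarrow\ \theta\preceq\theta\beta\beta^*;\qquad\text{in particular }\theta\preceq\theta\theta^*\theta .
\end{equation}

Since $J_r\ot J_s\subset J_{r+s}$, the definition of $\CC_L$ has the following consequence.
\begin{itemize}
\item[($*$)] A transformation which is given on each object by an element of $J_r$, and which vanishes on $\CR_\chi$, vanishes on $\CM_\chi$.
\end{itemize}
Thus a word which is zero on $\CR_\chi$ is zero on $\CM_\chi$. For the same reason each $Z_\ell$ has a single generalised eigenvalue on $\CM_\chi$.

\begin{lemma}\label{lem:KS}
Every diagram functor is a finite direct sum of indecomposable ones. Each endomorphism of an indecomposable one is a scalar plus a transformation which is nilpotent on every object. In particular the Krull--Schmidt theorem holds. The identity functor $\one$ of $\CM_\chi$ is indecomposable.
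\end{lemma}

\begin{proof}
Let $w$ have length $r$. Then $\End(\theta_w)$ is the inverse limit, along surjections, of its finite dimensional images $E_X\subset\End(\theta_wX)$. The $y_j$ and $Z_\ell$ generate a commutative local subalgebra of $E_X$, over which $E_X$ is generated as a bimodule by the $(2r-1)!!$ Brauer diagrams. So $E_X$ has at most $(2r-1)!!$ simple modules, and $E_X/\mathrm{rad}\,E_X$ stabilises as $X$ grows. The kernel of the map from $\End(\theta_w)$ onto the stable quotient is nilpotent on each object, so idempotents lift. This proves the first three assertions. The last is the case $r=0$.
\end{proof}

Consequently, if $\theta$ is indecomposable and a composite $\theta\to\theta'\to\theta$ is not nilpotent on some object, then $\theta\preceq\theta'$.

\subsection{The degenerate affine Hecke algebra}
Setting $e_j=0$ in \eqref{eq:rel} gives the degenerate affine Hecke algebra $\CH_r$. The \emph{weights} of an $\CH_r$-module are the generalised eigenvalues of $(y_1,\dots,y_r)$.

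\begin{lemma}\label{lem:Hecke}
Let $\theta$ be indecomposable, and let $r$ be the least length of a word $w$ with $\theta\preceq\theta_w$. There is a simple $\CH_r$-module $D(\theta)$ such that, for each word $w'$ of length $r$, the multiplicity of $\theta$ in $\theta_{w'}$ is the dimension of the $w'$-weight space of $D(\theta)$. Among functors with a given source, $\theta$ is determined by $D(\theta)$.
\end{lemma}

\begin{proof}
Choose $X$ with $\theta X\ne0$, and let $E$ be the image of $\End_\AB(r)$ in $\End(X\ot r)$. Then $\theta X$ is cut out by a primitive idempotent of $E$. Let $D$ be the corresponding simple $E$-module. By Lemma \ref{lem:KS}, $D$ determines $\theta$ and its weight spaces give the stated multiplicities.

Let $D'\neq0$ be the sum of the weight spaces for the permutations $w'$ of $w$. On $\theta_{w'}$, the element $e_j$ factors through the word obtained by deleting two letters. Since $r$ is minimal, $e_jD'=0$. By \eqref{eq:rel}, $D'$ is then stable under the $s_j$. The $Z_\ell$ act by the scalars attached to the source. Hence $D=D'$, and this is a simple $\CH_r$-module.
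\end{proof}

A \emph{segment} $[p,q]$ is the word $(p,p+1,\dots,q)$. We use the following consequences of Zelevinsky's classification (\cite[Theorems 4.2 and 6.1]{Ze}; see \cite[\S2]{Su} for $\CH_r$). Simple $\CH_r$-modules are indexed by multisets of segments. The concatenation of the segments in weakly decreasing order of left ends is a weight of the module, and so is their concatenation in weakly decreasing order of right ends. If the segments are pairwise nested, then the module induced from them is simple, so every shuffle of the segments is a weight.

\subsection{Moving between cores of equal level}\label{ss:move}
Suppose $\chi'$ arises from $\chi$ by interchanging unequal values at two adjacent positive vertices. If one value is $0$, let $\gamma$ be the slide which effects this. If the values are $1$ and $-1$, it is effected by some $\theta_i^2$, a cup followed by a cap. The simple $\CH_2$-module of weight $(i,i)$ has dimension two, so $\theta_i^2\cong\gamma\oplus\gamma$ for some $\gamma$ by Lemma \ref{lem:Hecke}.

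Call a composite of such functors $\gamma$ a \emph{shift}. A shift and its adjoint preserve the shapes of labels on projectives, and hence on simple modules by \eqref{eq:mult}. The unit and counit are therefore isomorphisms on simple modules. Thus $\gamma^*\gamma$ is the direct sum of $\one$ and a functor vanishing on $\CR$. Two cores of equal level are related by a shift if both are ordinary or both are special.

Call an ordinary core \emph{basic} if its least positive vertex is free. For odd $m$, put $\tau=\theta_0$ on a basic core. For even $m$, put $\pi=\theta_{1/2}$ on a basic core; its target is special. Writing $\bar c$ for the class of a label $c$ on that target, \eqref{eq:mult} and adjunction give
\[
\pi L(c)\cong L(\bar c),\qquad \pi^*L(\bar c)\cong L(c)\oplus L(\tau c).
\]
So the composite $\one\to\pi^*\pi\to\one$ of unit and counit is invertible, and we define $\tau$ by $\pi^*\pi=\one\oplus\tau$. On each object its idempotent lies in $J_2$. For either parity of $m$ we now have $\tau^*\cong\tau$, $\tau P(c)\cong P(\tau c)$ and $\tau L(c)\cong L(\tau c)$. On other ordinary cores, define $\tau$ by conjugating with a shift.

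Let $m$ be even and let the first arc of $c$ be a ray, so that $L(\bar c)=L^+\oplus L^-$. The $\fg$-modules $\pi^*L^\pm$ are conjugate, and their sum is $L(c)\oplus L(\tau c)$. Hence, over $\fg$,
\begin{equation}\label{eq:pm}
\pi^*L^\pm\cong L(c),\qquad \pi\pi^*L^+\cong L^+\oplus L^-.
\end{equation}
Evaluating the unit and counit at $L^+$ shows that $\one\preceq\pi\pi^*$.

Call shifts, and composites of shifts with one factor $\pi$ or $\pi^*$, \emph{transports}. Any two cores of equal level are joined by a transport $\gamma$, and $\one\preceq\gamma^*\gamma$.

\subsection{The sorted core}
Say that a diagram functor \emph{lies below $k$} if it is a summand of a sum of words each of which passes through a core of level less than $k$. Let $\sigma_k$ be the core of level $k$ which is weakly increasing on the positive vertices of the window, and vanishes at $0$ if $m$ is even.

\begin{proposition}\label{prop:two}
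Up to isomorphism, at most two indecomposable functors $\sigma_k\to\sigma_k$ do not lie below $k$. If $k=m/2$, the only possible one is $\one$.
\end{proposition}

\begin{proof}
Call a word \emph{admissible} if it gives a non-zero functor $\sigma_k\to\sigma_k$ and never visits a level less than $k$. Let $\theta$ be as in the statement. Then all weights of $D(\theta)$ are admissible.

On $\sigma_k$, a positive letter is zero or a cap. So an admissible word does not begin with a positive letter and, by adjunction, does not end with a negative one. The two orderings of the segments of $D(\theta)$ show that each has the form $[-p_j,q_j]$ with $p_j,q_j\ge0$. Such a segment subtracts $1$ from the core at $p_j+\frac12$ and adds $1$ at $q_j+\frac12$. Hence the multisets $\{p_j\}$ and $\{q_j\}$ coincide.

Order the segments so that $p_1\le p_2\le\cdots$. If $q_{j'}=p_{j'}$ for all $j'<j$, then $q_j\ge p_j$. If this inequality were strict, the concatenation would apply the positive letter $p_j+1$ to $\sigma_k$. So $q_j=p_j$ for all $j$. The segments are therefore nested, and all their shuffles are admissible. In particular each segment is admissible.

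Let $x_0$ be the least positive free vertex of $\sigma_k$, and $x_+$ the least vertex with value $1$, if there is one. Inspection of the first letter shows that an admissible segment $[-p,p]$ has $p+\frac12\in\{x_0,x_+\}$.
\begin{itemize}
\item For even $m$, the choice $x_0$ is excluded: the word slides a free vertex down to $1$, and then the letter $-\frac12$ is a cap.
\item For odd $m$, the choice $x_+$ is excluded. If $\sigma_k$ has no value $-1$, the word applies $\theta_0$ when $\frac12$ is not free. Otherwise it creates a cup, marks it, and closes it to a marked circle. In both cases it is zero.
\end{itemize}
So at most one value of $p$ occurs, and none occurs if $k=m/2$. It remains to show that the segment $[-p,p]$ is not repeated.

If $p>0$ and the segment is repeated, some shuffle begins with $(-p,-p)$. This is zero, because the first letter is a slide.

Let $p=0$. The cup and cap between $\one$ and $\theta_0^2$ are isomorphisms on simple modules, and hence on $\CR_{\sigma_k}$. Using these maps, put $z=\cap\cup$ and $z'=\cap y_1\cup$ in $\End(\one)$. Then $z$ is invertible, and $zy_1=z'$ on $\theta_0^2$. This holds on $\CR_{\sigma_k}$, hence on $\CM_{\sigma_k}$ by ($*$). If $[0,0]$ is repeated, $y_1$ therefore acts on $D(\theta)$ as a scalar, which must be $0$. Then $y_2=s_1$ by \eqref{eq:rel}, although $y_2$ is nilpotent. This contradiction completes the proof.
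\end{proof}

\subsection{A test module}
For each level $k$ fix a core $\omega_k$. We take it to be basic, except when $k=m/2$, in which case all cores of level $k$ are special. Let $c_k$ be a label on $\omega_k$ whose cups all lie beyond the window, and put $S=L(c_k)$. No letter affects these $k$ cups. So functors lying below $k$ kill $P(c_k)$, and hence $S$.

\begin{lemma}\label{lem:test}
\leavevmode
\begin{enumerate}
\item For every $\theta:\omega_k\to\omega_k$, the module $\theta S$ is semisimple.
\item For $\alpha,\alpha':\omega_k\to\chi$, every $G$-homomorphism $\alpha S\to\alpha'S$ is the value of a transformation $\alpha\to\alpha'$.
\item If $\alpha S=0$, then $\alpha$ lies below $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma:\omega_k\to\sigma_k$ be a shift, or $\pi$ followed by a shift. Let $S'$ be the $G$-module $\gamma S$ if $m$ is odd, and a simple $\fg$-summand of it if $m$ is even. Put $\beta=\one\oplus\tau$ if $\omega_k$ is ordinary, and $\beta=\one$ otherwise.

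The functor $\gamma\beta\gamma^*$ has the summand $\one$. If $\omega_k$ is ordinary, its value at $S'$ has a composition factor not isomorphic to $S'$; for even $m$ this is \eqref{eq:pm}. It then has a second indecomposable summand, not isomorphic to $\one$, which does not kill $S'$. By Proposition \ref{prop:two}, every indecomposable functor $\sigma_k\to\sigma_k$ not lying below $k$ is therefore a summand of $\gamma\beta\gamma^*$ and is non-zero on $S'$.

Now $\theta\preceq\gamma^*(\gamma\theta\gamma^*)\gamma$. Apart from summands vanishing on $\CR$, the functor $\gamma^*\gamma$ is $\one$ or $\one\oplus\tau$. So $\theta$ is a summand of a sum of powers of $\tau$ and of functors killing $S$. For even $j$, units of adjunction identify $S$ with $\tau^jS$. For odd $j$, the module $\tau^jS$ is simple and not isomorphic to $S$. This proves (1), and shows that all maps $S\to\theta S$ come from transformations. Part (2) follows by adjunction.

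If $\alpha S=0$, then $\gamma\alpha^*\alpha\gamma^*$ kills $S'$, because $\gamma^*S'$ is isomorphic to a $\fg$-summand of $S$. So this functor lies below $k$. Hence so does $\alpha^*\alpha$, and so does $\alpha$ by \eqref{eq:tri}.
\end{proof}

\begin{corollary}\label{cor:nonzero}
A diagram functor which vanishes on $\CR$ is zero. In particular, shifts and $\tau$ are invertible.
\end{corollary}

\begin{proof}
Let $\theta$ be indecomposable, and let $k$ be the least level visited by a word containing it. Inserting transports gives $\theta\preceq\alpha\beta^*$, where $\alpha$ and $\beta$ have source $\omega_k$. If $\theta$ vanishes on $\CR$, then $\theta\beta$ lies below $k$ by Lemma \ref{lem:test}(3). By \eqref{eq:tri} so does $\theta$, a contradiction.
\end{proof}

\subsection{The classification}
Let $\chi$ have level $t\ge k$. Let $A_k(\chi)$ be the set of cup diagrams on $\chi$ with $t-k$ cups, all in the window. For $a\in A_k(\chi)$ and a cup diagram $c$ on $\omega_k$, define $a\circ c$ by attaching the $j$th ray of $a$ to the $j$th free vertex of $c$, counting marks modulo $2$. This operation is associative. The map $a\mapsto a\circ c_k$ is a bijection from $A_k(\chi)$ onto the set of labels on $\chi$ which agree with $c_k$ beyond the window.

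Call a cup $C$ \emph{removable} if it encloses no free vertex, and is either unmarked or the first arc. Every diagram with a cup has a removable one. Composing a letter of cup type with a shift, and with $\tau$ if necessary, gives a functor $\epsilon_C:\chi_1\to\chi$ which acts on projectives by inserting $C$. Here $\chi_1$ has level $t-1$. By Theorem \ref{thm:rule}, $\epsilon_C^*\epsilon_C$ doubles each projective. Also $\epsilon_C^*L(d)$ is the simple module obtained by deleting $C$ if $d$ contains $C$, and is zero otherwise.

\begin{theorem}\label{thm:class}
\leavevmode
\begin{enumerate}
\item For each $a\in A_k(\chi)$ there is an indecomposable functor $\alpha_a:\omega_k\to\chi$ such that, for all labels $c$ and $d$,
\begin{equation}\label{eq:alpha}
\alpha_aP(c)\cong P(a\circ c),\qquad \alpha_a^*L(d)\cong\bigoplus_{c\,:\,a\circ c=d}L(c).
\end{equation}
These are pairwise non-isomorphic, and they are all the indecomposable functors $\omega_k\to\chi$ not lying below $k$.
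\item A functor $\omega_k\to\chi$ whose values on projectives are isomorphic to those of $\bigoplus_j\alpha_{a_j}$ is isomorphic to $\bigoplus_j\alpha_{a_j}$.
\item Every indecomposable functor $\chi\to\chi'$ is a summand of some $\alpha_a\alpha_b^*$, with $a\in A_k(\chi')$ and $b\in A_k(\chi)$. If $\chi$ is ordinary, each $\alpha_a\alpha_b^*$ is indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $a$ has no cups, let $\alpha_a$ be a transport, composed with $\tau$ if necessary. Otherwise delete a removable cup $C$ to obtain $a_1$, and put $\alpha_a=\epsilon_C\alpha_{a_1}$. Then \eqref{eq:alpha} holds, and the values at $P(c_k)$ distinguish these functors.

Exactly one indecomposable summand $\alpha'$ of $\alpha_a$ is non-zero on $P(c_k)$. By Lemma \ref{lem:test}, $\alpha'S\neq0$, the module $S$ is a summand of $\alpha'^*\alpha'S$, and the splitting comes from transformations. Hence $\one\preceq\alpha'^*\alpha'$, so $\alpha'$ kills no $P(c)$. Its complement in $\alpha_a$ thus kills all projectives, and is zero by Corollary \ref{cor:nonzero}.

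Now let $\alpha$ be indecomposable and not below $k$. Then $\alpha S\ne0$. Choose a simple quotient $L$ of $\alpha S$. As a quotient of $\alpha P(c_k)$ it has the form $L(a\circ c_k)$, so it is also a quotient of $\alpha_aS$. Since $\alpha^*\alpha_aS$ is semisimple, adjunction shows that $\alpha S\to L$ lifts to $\alpha S\to\alpha_aS$. Likewise $\alpha_aS\to L$ lifts to $\alpha_aS\to\alpha S$. The composite of the two lifts is not nilpotent, and both come from transformations. Hence $\alpha\cong\alpha_a$.

(2) By (1), the summands not lying below $k$ are determined by the value at $P(c_k)$. The remaining summands must kill all projectives, so they are zero.

(3) As in Corollary \ref{cor:nonzero}, write $\theta\preceq\alpha\beta^*$ with $k$ minimal. We may take $\alpha$ and $\beta$ indecomposable. Neither lies below $k$, so (1) applies.

Suppose $\chi$ is ordinary. By (2),
\begin{equation}\label{eq:circles}
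\alpha_b^*\alpha_b\cong\one^{\oplus2^{t-k}}.
\end{equation}
Let $\xi\ne0$ be a summand of $\alpha_a\alpha_b^*$. By \eqref{eq:tri} and \eqref{eq:circles}, $\xi\alpha_b$ is a non-zero sum of copies of $\alpha_a$, so $\xi\alpha_bS\ne0$. The only composition factor of $\alpha_bS$ not killed by $\alpha_b^*$ is $L=L(b\circ c_k)$, so $\xi L\ne0$. But $\alpha_a\alpha_b^*L\cong\alpha_aS$ is a quotient of $P(a\circ c_k)$, and is therefore indecomposable. Hence $\alpha_a\alpha_b^*$ is indecomposable.
\end{proof}

\section{Application to fullness}

Let $d$ be a label on a core $\chi$ of level $t$. In this section windows are taken to contain its cups. Say that $a\in A_k(\chi)$ \emph{occurs in} $d$ if $d=a\circ c$ for some $c$.

\begin{lemma}\label{lem:sep}
The label $d$ is separated if and only if $a\circ c=b\circ c=d$ implies $a=b$.
\end{lemma}

\begin{proof}
Suppose a cup $C$ is immediately followed by an unmarked cup $C'$. Let $\Sigma$ consist of the cups inside $C$ or $C'$ and, if $C$ is marked, also all cups to the left of $C$. Let $a$ have cups $\Sigma\cup\{C\}$ and unmarked rays. Let $b$ have cups $\Sigma\cup\{C'\}$, with its first ray marked exactly when $C$ is. Then $a\ne b$, and $a\circ c=b\circ c=d$, where $c$ is $d$ with the cups of $a$ deleted.

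Conversely, let $d$ be separated. Its cups then form towers of concentric cups. There is at most one tower between consecutive rays. To the left of the first ray there are towers $T_1,T_2,\dots$, and the outer cup of $T_j$ is marked for $j\ge2$.

Let $a\circ c=d$. The cups of $a$ consist of some innermost cups of each tower. If they include all of $T_j$, they include all of $T_1,\dots,T_{j-1}$, since a marked cup has no ray to its left. Read the heights of the towers of $c$ between consecutive rays, and leftwards from its first ray. These heights determine the cups of $a$. The marking of the first ray of $a$ is found by comparing the first arc of $c$ with its image in $d$, unless that ray is at $0$, where the marking is immaterial. So $c$ determines $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We first show that (1) is necessary. Every indecomposable projective $G$-module is a summand of some $V^{\ot r}$ \cite[Lemma 7.5]{CH}. Hence $\End_\C(M)$ is spanned by the images of $H$-maps $V^{\ot r}\to\End_\C(M)$. Those maps which come from polar diagrams take values in the image of $\U(\fg)$. So if $\CF_M$ is full, $\U(\fg)\to\End_\C(M)$ is onto, and $M$ is simple over $\fg$.

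Suppose $H\ne G$ and $M$ extends to $G$. Then $\CF_M$ yields only $G$-maps. But the non-trivial character of $G/G^\circ$ is a quotient of some $V^{\ot r}$, and this gives an $H$-map $M\ot V^{\ot r}\to M$ which is not a $G$-map.

Now assume (1). By bending strands, $\CF_M$ is full if and only if all $H$-maps $M\to M\ot V^{\ot r}$ come from diagrams. Only finitely many words of length $r$ are non-zero on $M$, and we may choose a window containing them. Only those returning to $\chi$ contribute. By Theorem \ref{thm:class}(3) and adjunction, $\CF_M$ is therefore full if and only if, for all windows, all $k$ and all $a,b\in A_k(\chi)$, every $H$-map $\alpha_a^*M\to\alpha_b^*M$ comes from a transformation.

These modules are semisimple by \eqref{eq:alpha}, and the functors $\alpha_a^*$ are indecomposable and pairwise non-isomorphic. By Lemma \ref{lem:KS} and Schur's lemma, fullness is thus equivalent to the following condition.
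\begin{itemize}
\item[($\dagger$)] For each $k$, the non-zero $H$-modules $\alpha_a^*M$, $a\in A_k(\chi)$, are simple and pairwise non-isomorphic.
\end{itemize}

Let $H=G$, so that $M=L(d)$ and either $m=0$ or $0$ is not on a ray of $d$. If $a$ occurs in $d$, the sum in \eqref{eq:alpha} has a single term unless $k<m/2$ and $0$ is on a ray of $a$. In that case it has two. For such an $a$ to exist, $0$ must be an end of a cup of $d$. Assuming this, there are two cases.
\begin{itemize}
\item If $t<m/2$, the diagram without cups is such an $a$.
\item If $t=m/2$, such an $a$ has at least one cup, and its cups are unmarked and avoid $0$. It exists exactly when $d$ has an unmarked cup which avoids $0$.
\end{itemize}
Thus the simplicity required in ($\dagger$) is equivalent to (3). Given simplicity, the rest of ($\dagger$) is equivalent to (2), by Lemma \ref{lem:sep}.

Finally let $H\ne G$. Then $M=L^+$ and $0$ is on a ray of $d$, so (3) is vacuous. The module $\alpha_a^*L(d)$ is induced from $\alpha_a^*M$. When non-zero it has length two over $\fg$, so $\alpha_a^*M$ is simple. If $k=m/2$, then $A_k(\chi)$ has one element. If $k<m/2$, then by \eqref{eq:pm}, $\alpha_a^*M$ is the restriction of $L(c)$ for either solution of $a\circ c=d$. Hence $\alpha_a^*M\cong\alpha_b^*M\ne0$ if and only if $a\circ c=b\circ c=d$ for some $c$. Lemma \ref{lem:sep} completes the proof.
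\end{proof}

\section{Application to the kernel}

Let $L=L(d)$, with core $\chi$ of level $t$, and write $O=O_L$. By the definition of $\CC_L$, every morphism $\theta O\to\theta'O$ is the value of a transformation.

\begin{theorem}\label{thm:hom}
For $a,b\in A_k(\chi)$, the space $\Hom_{\CC_L}(\alpha_a^*O,\alpha_b^*O)$ is spanned by the identity if $a=b$, and is zero otherwise. In particular, a non-zero map $\alpha_a^*L\to\alpha_b^*L$ comes from polar diagrams if and only if $a=b$ and the map is a scalar.
\end{theorem}

\subsection{Deduction of Theorem \ref{thm:kernel}}\label{ss:deduce}
Let $\beta$ be a composite of letters, shifts and copies of $\tau$. A direct sum of copies of $\beta$ is cut out, on each object, by an idempotent in the image of some $J_r$. Therefore
\begin{itemize}
\item[($**$)] an element of $J_s$ which vanishes at $\beta L$ vanishes at $\beta O$.
\end{itemize}
In particular $\alpha_a^*O=0$ whenever $\alpha_a^*L=0$.

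Theorem \ref{thm:hom} now shows that $\CC_L\to\CR$ is injective on $\Hom(O,\alpha_a\alpha_b^*O)$. By Theorem \ref{thm:class}(3), it is injective on $\Hom(O,\theta_wO)$ for all words returning to $\chi$. For other words this space is zero, as the eigenvalues of the $Z_\ell$ differ. Since the window is arbitrary, bending strands shows that $\CC_L\to\CR$ is faithful. This is Theorem \ref{thm:kernel} for $L$.

A simple $G^\circ$-module is a summand of some $L$, and conjugate $\fg$-modules give functors with the same kernel. So the case $H=G^\circ$ follows.

\subsection{Two lemmas}

\begin{lemma}\label{lem:pole}
Let $\beta$ be either a composite of shifts and copies of $\tau$, or $\epsilon_C^*$ for a removable cup $C$ of $d$. Put $L_1=\beta L$ and $X=\beta O$.
\begin{enumerate}
\item There is a functor of module categories $\CC_{L_1}\to\CC_L$ sending $O_{L_1}$ to $X$.
\item Every morphism $\theta X\to\theta'X$ is the value at $X$ of a transformation $\theta\to\theta'$.
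\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is ($**$). For (2) we use two facts: $\beta\beta^*$ is a sum of copies of $\one$, and $\End(\beta)$ acts on $X$ by scalars. Both are clear if $\beta$ is invertible.

Otherwise $\beta=\theta_i\gamma$, where $\gamma$ is invertible and $\theta_i$ is a cap with target $\chi_1$. Then $\beta\beta^*\cong\theta_i\theta_{-i}$. If $|i|=\frac12$, then $\chi_1$ is ordinary, and the first fact follows from Theorem \ref{thm:class}(2) after a shift. If $|i|\ge1$, a simple $\CH_2$-module with weight $(-i,i)$ also has weight $(i,-i)$. The latter word is zero on $\chi_1$, so by Lemma \ref{lem:Hecke} every indecomposable summand of $\theta_i\theta_{-i}$ is $\one$. For the second fact, elements of $\End(\beta)\cong\End(\theta_i)$ are given by polynomials in $y_1$ and the $Z_\ell$. They act by scalars on the simple module $L_1$, and hence on $X$, by ($**$) for $\gamma$.

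By adjunction we may take $\theta=\one$ in (2). A morphism $X\to\theta'X$ is the value at $O$ of some $\phi:\beta\to\theta'\beta$. Its mate $\beta\beta^*\to\theta'$ is a sum of composites $\beta\beta^*\to\one\xrightarrow{\psi_j}\theta'$. Thus $\phi=\sum_j(\psi_j\beta)\circ\zeta_j$ with $\zeta_j\in\End(\beta)$. So $\phi_O$ is a linear combination of the $(\psi_j)_X$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $h\in A_{t-1}(\chi)$ have the cup $C$. Let $a\in A_k(\chi)$, with $k<t$, have rays at both ends of $C$. Then $\alpha_h^*\alpha_a$ is a multiplicity free direct sum of functors $\alpha_u\alpha_v^*$, where $v$ has exactly one cup and $h\circ u=a\circ v$.
\end{lemma}

\begin{proof}
The core $\omega_k$ is ordinary. So $\alpha_h^*\alpha_a$ is a sum of functors $\alpha_u\alpha_v^*$, with $v\in A_j(\omega_k)$ for various $j\le k$. By \eqref{eq:circles}, each such summand contributes $2^{k-j}$ copies of $P(u\circ c_j)$ to $\alpha_h^*P(a\circ v\circ c_j)$.

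By the cap rule, $\alpha_h^*P(d')$ is zero if $d'$ has rays at both ends of $C$. This excludes $j=k$. The same rule shows that any $P(c')$ occurs in $\alpha_h^*P(d')$ at most twice, and twice only if $d'=h\circ c'$. The assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}
We use induction on $t$. By \S\ref{ss:deduce}, the functor $\CC_{L_1}\to\CR$ is faithful for all simple $L_1$ of smaller level. By ($**$) we may assume that $a$ and $b$ both occur in $d$.

\subsubsection*{Case 1: $k=t$}
Suppose first that $\chi$ is ordinary or $t=m/2$. Then $\alpha_a^*$ is invertible, so $X=\alpha_a^*O$ has $\End(X)=\C$. If $b\ne a$, then $\alpha_b^*\cong\tau\alpha_a^*$. For odd $m$, $\Hom(X,\tau X)=0$ by parity. For even $m$,
\[
\End(X)\oplus\Hom(X,\tau X)\cong\End(\pi X).
\]
By Lemma \ref{lem:pole}(2), the right side is generated by $y_1$ and the $Z_\ell$. These are scalars by ($**$), because $\pi\alpha_a^*L$ is simple. Hence $\Hom(X,\tau X)=0$.

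If $\chi$ is special and $t<m/2$, then $a=b$ and $\alpha_a^*\cong\pi^*\gamma$ for a shift $\gamma$. Again $\End(\pi^*\gamma O)$ is generated by $y_1$ and the $Z_\ell$. Each of these has a single eigenvalue on the multiplicity free semisimple module $\pi^*\gamma L$, so it is a scalar there. Now apply ($**$).

\subsubsection*{Case 2: $a$ and $b$ have a common cup}
They then share all cups inside it and, if it is marked, all cups to its left. So they have a common removable cup $C$. Write $\alpha_a\cong\epsilon_C\alpha_{a_1}$ and $\alpha_b\cong\epsilon_C\alpha_{b_1}$, and put $L_1=\epsilon_C^*L$. By Lemma \ref{lem:pole}, our space is a quotient of $\Hom(\alpha_{a_1}^*O_{L_1},\alpha_{b_1}^*O_{L_1})$. Since $a_1=b_1$ exactly when $a=b$, the inductive hypothesis applies.

\subsubsection*{Case 3: $k<t$, and $a$ and $b$ have no common cup}
Write $b=h\circ b'$, where $h\in A_{t-1}(\chi)$ has as its cup a removable cup $C$ of $b$. If $b$ has only one cup, take $h=b$. Put $Y=\alpha_h^*O$. Lemma \ref{lem:pole}(1) and faithfulness for $\epsilon_C^*L$ show that
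\begin{equation}\label{eq:Y}
\text{a transformation vanishing at $\alpha_h^*L$ vanishes at $Y$.}
\end{equation}
Under adjunction, each morphism $\alpha_a^*O\to\alpha_b^*O$ becomes a composite
\begin{equation}\label{eq:f}
O\xrightarrow{\ \mathrm{unit}\ }\alpha_hY\xrightarrow{\ \psi_Y\ }\alpha_a\alpha_{b'}^*Y
\end{equation}
for some $\psi:\alpha_h\to\alpha_a\alpha_{b'}^*$. We must show that \eqref{eq:f} is zero. By Lemma \ref{lem:comm} and Theorem \ref{thm:class}(2), $\psi$ corresponds to a transformation
\[
\one\longrightarrow\alpha_h^*\alpha_a\alpha_{b'}^*\cong\bigoplus_{(u,v)}\alpha_u\alpha_{b'\circ v}^*.
\]
The module $\alpha_h^*L$ is semisimple of level $t-1$. By induction, the components with $u\ne b'\circ v$ vanish on it. If there is no other component, we are done by \eqref{eq:Y}.

Suppose then that $u=b'\circ v$ for some summand, so that $a\circ v=b\circ v$. This diagram has one more cup than $a$, and it contains the cups of both $a$ and $b$. Hence $a$ and $b$ have one cup each, $h=b$ and $u=v$. Let the cup of $v$ join the free vertices numbered $j,j+1$. Then the cups of $a$ and $b$ join, in some order, the free vertices $j,j+1$ and $j+2,j+3$.

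The right hand one of these cups is unmarked, and this determines the marking of the cup of $v$. The marking of the first ray of $v$ does not affect $\alpha_v\alpha_v^*$. So there is just one such summand. By Lemma \ref{lem:KS}, $\End(\alpha_v^*)$ acts by scalars on the multiplicity free semisimple module $\alpha_v^*\alpha_b^*L$. Therefore the values at $\alpha_b^*L$ of all transformations $\psi:\alpha_b\to\alpha_a$ form a space of dimension at most one.

We may assume that this space is non-zero. Then $\alpha_v^*L(c)\ne0$ for some $c$ with $b\circ c=d$. As $v$ occurs in $c$, we also have $a\circ c=d$.

Let $g\in A_{t-1}(\chi)$ have its cup on the free vertices $j+1,j+2$. By the cap rule and Theorem \ref{thm:class}(2), each of $\alpha_g^*\alpha_a$ and $\alpha_g^*\alpha_b$ is isomorphic to $\one$, $\tau$ or $\one\oplus\tau$. Choose the marking of the first ray of $g$ so that $\one\preceq\alpha_g^*\alpha_b$. Then $P(c)$ occurs exactly once in $\alpha_g^*P(d)\cong\alpha_g^*\alpha_aP(c)$, so also $\one\preceq\alpha_g^*\alpha_a$. Adjunction gives transformations
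\[
\alpha_b\longrightarrow\alpha_g\longrightarrow\alpha_a,
\]
both non-zero at $L(c)$.

By \eqref{eq:alpha}, $\alpha_bL(c)$ has simple head $L$ and $\alpha_aL(c)$ has simple socle $L$. By \eqref{eq:mult}, $[\alpha_gL(c):L]=1$. Thus $L$ is a composition factor of the image of the first map, but not of the kernel of the second. The composite is therefore non-zero at $L(c)$.

By \eqref{eq:Y}, every $\psi_Y$ is a multiple of the value of this composite at $Y$. So \eqref{eq:f} factors through an element of $\Hom(O,\alpha_gY)\cong\Hom(\alpha_g^*O,Y)$. But $g$ does not occur in $d$, so $\alpha_g^*O=0$. This completes the proof. \qed

\section{Comments and outlook}

\subsection{Examples}\label{ss:examples}
A diagram with at most one cup is separated. So $\CF_M$ is full for every simple module of $\OSp(3|2n)$ and of $\OSp(2p+1|2)$. As soon as $m\ge4$ and $n\ge2$, infinitely many simple modules violate condition (2).

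For $M=V$ and $m=2n+2\ge4$, the label has $n$ cups, one of which begins at $0$. So condition (3) fails. This can be checked directly. Here $\delta=2$ and $(s_1-e_1)^2=1$, so the image of $\End_\AB(1)$ has dimension $2$, whereas $\End_G(V\ot V)$ has dimension $3$.

To see that the $e_j$ are needed in Theorem \ref{thm:kernel}, take $G=\OSp(4|2)$ and the core of level one with $\chi(0)=1$. Let $d$ have an unmarked cup on the vertices $1,2$. Then $L(\tau d)\ot V=\pi L(\tau d)\cong\pi L(d)$. Hence every polynomial in the $y_j$ and $Z_\ell$ which vanishes at $L(d)$ also vanishes at $L(\tau d)$. Yet $\theta_{3/2}\tau$ kills $L(d)$ and does not kill $L(\tau d)$. So these polynomials do not generate $\ker\CF_{L(d)}$.

\subsection{Other modules}
Let $M$ be a finite dimensional simple $\fg$-module whose weights are not integral for $G^\circ$. It is then typical, and fullness is much easier. Let $H\subset G$ be the stabiliser of its isomorphism class. Let $E$ be $\End_\C(M)$ if $H=G$, and the direct sum of $\End_\C(M)$ and its conjugate otherwise. Then $E$ is a quotient of $\U(\fg)$, and it is a projective $G$-module by typicality \cite{Ka}.

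The action of $\fg\cong\wedge^2V$, which polar diagrams express, therefore gives a split surjection from a finite sum of modules $V^{\ot2j}$ onto $E$. Each $G$-invariant of $E\ot V^{\ot r}$ lifts to invariants of tensor powers of $V$, and these are Brauer diagrams by \cite{LZ17}. Hence the image of $\CF_M$ is the whole of $(\End_\C(M)\ot\Hom_\C(V^{\ot r},V^{\ot s}))^H$.

We have not treated infinite dimensional modules. Proposition \ref{prop:two} uses the fact that cores take only the values $0$ and $\pm1$, which fails in category $\mathcal O$. For simple highest weight modules, fullness is tied to Kostant's problem, for which we refer to \cite{KMM,MMM}.

\end{document}
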